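\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\gv}{\!\mid\!}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ST}{\mathrm{ST}}

\title{Admissible estimators of a normal variance\\ that dominate Stein's estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein's (1964) truncated estimator of a normal variance with unknown mean improves on the usual estimator but is itself inadmissible. Under scaled quadratic loss, for every dimension and every number of degrees of freedom, we give a generalized Bayes estimator that dominates Stein's and is admissible among all estimators. It has a closed form involving finitely many constants, which are determined by a convex minimization problem.

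\medskip
\noindent\textit{MSC2020:} Primary 62C15; secondary 62C20.\\
\textit{Keywords:} admissibility, Bayes estimators, minimaxity, variance estimation.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper concerns admissible estimation of a normal variance when the mean is a nuisance parameter. We observe independent
\begin{equation}\label{model}
 X\sim N_p(\theta,\sigma^2I_p),\qquad S\sim\sigma^2\chi^2_n,\qquad n,p\ge1,
\end{equation}
and estimate $\sigma^2$ under the loss
\begin{equation}\label{loss}
 L(d;\sigma^2)=(d/\sigma^2-1)^2.
\end{equation}
This is the canonical form of the normal linear model. The usual estimator $S/(n+2)$ is minimax, with constant risk $2/(n+2)$. \citet{Stein1964} proved that it is dominated by
\begin{equation}\label{stein}
 \delta^{\ST}=\min\left\{\frac{S}{n+2},\ \frac{S+\|X\|^2}{n+p+2}\right\}.
\end{equation}

Stein's estimator is not smooth and is inadmissible in turn. Many other improvements of the usual estimator have been found; see \citet{Brown1968}, \citet{Straw1974}, \citet{BZ1974}, \citet{Kubokawa1994} and, for entropy loss, \citet{MS2006} and \citet{Maruyama2026}. The Brewster--Zidek estimator is generalized Bayes, and \citet{Proskin1985} showed it to be admissible among all estimators, as reported in the review of \citet{MC1990}. These procedures work by shrinking the usual estimator, and for that reason they cannot dominate Stein's (Remark \ref{rem.shrink}). Complete class theory guarantees that some admissible estimator dominates $\delta^{\ST}$, but it gives no form for that estimator, not even scale equivariance. As far as we know, none has been exhibited. For the analogous truncated estimators of a mean, \citet{SS1994,SS1996} found explicit improvements without establishing admissibility.

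Our estimators are as follows. Put $V=\log(\|X\|^2/S)$, $z=e^v/(1+e^v)$ and
\begin{equation*}
 K_\lambda(v)=z^{p/2}(1-z)^{n/2+1}e^{-\lambda/2}\,
 {}_1F_1\left(\frac{n+p}{2}+1;\frac p2;\frac{\lambda z}{2}\right).
\end{equation*}
For finitely many constants $c_l>0$ and $\lambda_l\ge0$, let
\begin{equation}\label{closed}
 \delta=\frac{S}{n+2+2M'(V)/M(V)},\qquad
 M(v)=\int_{-\infty}^v(v-y)K_0(y)\,\rd y+\sum_{l=1}^Nc_lK_{\lambda_l}(v).
\end{equation}
We show that every estimator \eqref{closed} is admissible. We also show, for all $n$ and $p$, that the constants can be chosen so that its risk is strictly below that of $\delta^{\ST}$ at every $(\theta,\sigma^2)$ (Corollary \ref{cor.stein}). They are the masses and locations of the atoms of the unique minimizer of the convex functional \eqref{J}. As $\lambda=\|\theta\|^2/\sigma^2\to\infty$, the risk of \eqref{closed} is
\begin{equation*}
 \frac{2}{n+2}-\frac{4n+o(1)}{(n+2)^3(\log\lambda)^2},
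\end{equation*}
and no estimator with bounded risk achieves a larger constant than $4n$ (Theorem \ref{thm.sharp}). By contrast, the gain of $\delta^{\ST}$ over the usual estimator is exponentially small in $\lambda$.

The construction is not tied to \eqref{stein}. Theorem \ref{thm.main} covers every estimator $S\psi(V)$ with $\psi$ bounded and $\psi(v)=1/(n+2)+o(v^{-2})$ as $v\to\infty$. Such an estimator is either generalized Bayes and admissible, or dominated by an estimator \eqref{closed}.

Admissibility is proved by the method of \citet{Blyth1951}. We use the scale cutoff of \citet{MS2021} and, as in \citet{MS2023}, couple it with a second cutoff for the mean. The functional \eqref{J} is the formal dual of a restricted Bayes problem in the sense of \citet{HL1952}. The idea of dominating a procedure through such a problem is found in \citet{Kempthorne1988}. On a compact parameter set, analyticity of the risk makes a least favorable prior finitely supported \citep{Ghosh1964}. Our parameter set is unbounded, and the main work is to show that the support is bounded nevertheless. This is done with a local energy estimate of the kind used for free boundary problems \citep{ADS2002}.

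Section \ref{sec:adm} treats admissibility and Section \ref{sec:dom} treats dominance. Section \ref{sec:cr} contains some remarks. The lemmas are proved in the appendices.

\section{Admissibility of generalized Bayes estimators of the variance}
\label{sec:adm}
Throughout, we write
\begin{equation*}
 \nu=n+2,\qquad \lambda=\|\theta\|^2/\sigma^2,\qquad t=\log(1+\lambda),\qquad w(t)=(1+t)^{-2}.
\end{equation*}
The risk of $S\psi(V)$ depends only on $t$ and is denoted by $R(t,\psi)$. Positive constants $c,C$ may change from line to line. They may depend on $n$, $p$ and on whichever priors and estimators are held fixed.

For a nonzero measure $\pi$ on $[0,\infty)$, let $\Pi$ be the improper prior given by
\begin{equation}\label{prior}
 \theta=\sigma(e^t-1)^{1/2}\omega,\qquad
 \rd\Pi=\pi(\rd t)\,\rd\omega\,\frac{\rd\sigma^2}{\sigma^2},
\end{equation}
where $\rd\omega$ is the uniform distribution on the unit sphere. Let $\delta_\pi$ be its generalized Bayes estimator.

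\begin{thm}\label{thm.adm}
If $\pi([0,T])=O(T^2)$ as $T\to\infty$ and $\delta_\pi/S$ is bounded, then $\delta_\pi$ is admissible among all estimators in the problem \eqref{model}, \eqref{loss}.
\end{thm}

Let $E_t$ denote expectation when $\sigma=1$ and $\|\theta\|^2=e^t-1$. For $k=0,1,2$, define $f_k(v\gv t)$ by $E_t[S^k\phi(V)]=\int\phi(v)f_k(v\gv t)\,\rd v$ for bounded $\phi$. Then
\begin{equation}\label{risk}
 R(t,\psi)=1+\int\{\psi^2(v)f_2(v\gv t)-2\psi(v)f_1(v\gv t)\}\,\rd v.
\end{equation}
A measure used as a superscript denotes integration over $t$, so that $f_k^\pi(v)=\int f_k(v\gv t)\,\pi(\rd t)$. We consider only measures for which $f_1^\pi$ is finite everywhere, and we put $\|\pi\|=\int w\,\rd\pi$.

\begin{lemma}\label{lem.form}
The function $f_1(v\gv t)$ equals $K_\lambda(v)$ times a constant depending only on $n$ and $p$. For nonzero $\pi$, the function $f_1^\pi$ is positive and real analytic, tends to $0$ as $v\to-\infty$, and satisfies $f_2^\pi=\nu f_1^\pi+2(f_1^\pi)'$. Moreover $\delta_\pi=S\psi_\pi(V)$, where
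\begin{equation}\label{psi.pi}
 \psi_\pi=\frac{f_1^\pi}{f_2^\pi}=\frac{1}{\nu+2(\log f_1^\pi)'},
 \qquad 0<\psi_\pi(v)\le\frac{1+e^v}{\nu+p}.
\end{equation}
\end{lemma}

The next lemma expresses the fact that $V$ is concentrated around $t$.

\begin{lemma}\label{lem.kernel}
\begin{enumerate}
\item\label{k1} We have $f_k(v\gv t)\le Ce^{-|v-t|/4}$ for all $v$ and $t$, and $f_1(v\gv t)\ge c$ for $|v-t|\le1$.
\item\label{k2} We have $\pi([T,T+1])\le Cf_1^\pi(T)$ for $T\ge0$, and $\int_1^\infty v^{-2}f_1^\pi(v)\,\rd v\le C\|\pi\|$.
\item\label{k3} If $\psi$ and $\tilde\psi$ are bounded by a fixed constant, then
\begin{equation*}
 |R(t,\psi)-R(t,\tilde\psi)|\le C\int|\psi(v)-\tilde\psi(v)|e^{-|v-t|/4}\,\rd v.
\end{equation*}
For fixed $\alpha>0$, this is at most $C(1+t)^{-\alpha}$ if $|\psi-\tilde\psi|\le C(1+v_+)^{-\alpha}$. It is $o(t^{-\alpha})$ if $\psi-\tilde\psi=o(v^{-\alpha})$ as $v\to\infty$.
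\item\label{k4} For bounded $\psi$, $R(t,\psi)$ extends to an entire function of $t$.
\end{enumerate}
\end{lemma}

As the coordinate for the scale we take $y=\log(\sigma^2+\|\theta\|^2)$, which can be estimated very accurately when $t$ is large. Then $\rd\Pi=\pi(\rd t)\,\rd\omega\,\rd y$. The finite priors in Blyth's method are $H_i^2\,\rd\Pi$, $i=1,2,\dots$, where
\begin{equation*}
 H_i=h_i(t)k_i(y),\qquad
 h_i(t)=\left\{1-\frac{\log(1+t)}{i^2}\right\}_+,\qquad
 k_i(y)=\frac{i}{i+|y|}.
\end{equation*}
The sample version of $H_i$ is
\begin{equation*}
 \hat H_i=h_i(\hat t)k_i(\hat y),\qquad
 \hat t=\log(1+\|X\|^2/S),\qquad \hat y=\log(S+\|X\|^2).
\end{equation*}
Put $\zeta=1-\delta_\pi/\sigma^2$ and $Q_i=\{E[(H_i-\hat H_i)^4\zeta^2]\}^{1/2}$, the expectation being taken at $(\theta,\sigma^2)$.

\begin{lemma}\label{lem.Q}
Under the assumptions of Theorem \ref{thm.adm}, $\int Q_i\,\rd\Pi\le C/i$.
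\end{lemma}

\begin{lemma}\label{lem.blyth}
Under the assumptions of Theorem \ref{thm.adm}, every estimator $\delta'$ with bounded risk satisfies
\begin{equation*}
 \int H_i^2\,E[L(\delta_\pi;\sigma^2)-L(\delta';\sigma^2)]\,\rd\Pi
 +\frac12\int H_i^2\,E\left[\frac{(\delta'-\delta_\pi)^2}{\sigma^4}\right]\rd\Pi\le\frac Ci .
\end{equation*}
\end{lemma}

\subsection{Proof of Theorem \ref{thm.adm}}
By Jensen's inequality it is enough to consider nonrandomized competitors. Suppose that the risk of $\delta'$ nowhere exceeds that of $\delta_\pi$, which is bounded. Then the first integral in Lemma \ref{lem.blyth} is nonnegative. Since $H_i$ increases to $1$, monotone convergence gives $\int E[(\delta'-\delta_\pi)^2/\sigma^4]\,\rd\Pi=0$. All sampling densities are positive, so $\delta'=\delta_\pi$ almost everywhere. \qed

\section{Dominance over Stein's estimator}
\label{sec:dom}
Let $\pi_*$ be the measure for which \eqref{prior} is the hierarchical prior
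\begin{equation}\label{prior.star}
 \theta\gv\{\sigma^2,r\}\sim N_p\big(0,(e^r-1)\sigma^2I_p\big),\qquad
 (r,\sigma^2)\sim r\,\rd r\,\frac{\rd\sigma^2}{\sigma^2}\ \text{ on }(0,\infty)^2.
\end{equation}
Write $f_k^*$ and $\psi_*$ for $f_k^{\pi_*}$ and $\psi_{\pi_*}$. The estimator to be improved is $S\psi_0(V)$, where
\begin{equation}\label{class}
 \psi_0\text{ is bounded and measurable},\qquad
 \psi_0(v)=1/\nu+o(v^{-2})\ \text{ as }v\to\infty.
\end{equation}
For $\eps\ge0$, put
\begin{equation*}
 a(v\gv t)=\psi_*(v)f_2(v\gv t)-f_1(v\gv t),\qquad
 g_\eps(t)=R(t,\psi_0)-R(t,\psi_*)-\eps w(t).
\end{equation*}
On the set $\mathcal M$ of measures $\rho$ on $[0,\infty)$ with $\|\rho\|<\infty$, define the convex functional
\begin{equation}\label{J}
 J_\eps(\rho)=I(\rho)+\int g_\eps\,\rd\rho,\qquad
 I(\rho)=\int\frac{\{a^\rho(v)\}^2}{f_2^*(v)+f_2^\rho(v)}\,\rd v\in[0,\infty].
\end{equation}

\begin{thm}\label{thm.main}
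Let $\psi_0$ satisfy \eqref{class}.
\begin{enumerate}
\item\label{m1} If $\psi_0=\psi_\pi$ almost everywhere for some $\pi$, then $S\psi_0(V)$ is admissible.
\item\label{m2} Otherwise there is $\eps_0>0$ such that, for every $\eps\in[0,\eps_0)$, $J_\eps$ has a unique minimizer $\rho\in\mathcal M$. This measure has finite support. The estimator $\delta_{\pi_*+\rho}$ has the form \eqref{closed}, is admissible, and satisfies
\begin{equation}\label{dominance}
 R(t,\psi_{\pi_*+\rho})\le R(t,\psi_0)-\frac{\eps}{(1+t)^2}\quad\text{for all }t\ge0,
\end{equation}
with equality for at most finitely many $t$.
\end{enumerate}
\end{thm}

We begin with the properties of $\pi_*$. Let $\beta=4n/\nu^3$.

\begin{lemma}\label{lem.star}
\begin{enumerate}
\item\label{s1} We have $f_1^*(v)=\int_{-\infty}^v(v-y)f_1(y\gv0)\,\rd y$, and $f_2^*(v)\ge f_1^*(v)\ge cv$ for $v\ge1$. Also $\pi_*([0,T])=O(T^2)$ and $\|\pi_*\|=\infty$.
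\item\label{s2} For all $v$, $c\le\psi_*\le1/\nu$, $\ |\psi_*-1/\nu|\le C(1+v_+)^{-1}$ and $|\psi_*'|\le C(1+v_+)^{-2}$.
\item\label{s3} Let $\rho$ be a finite sum of point masses, possibly zero. Then $\delta_{\pi_*+\rho}$ is the estimator \eqref{closed} and is admissible. Moreover $\psi_{\pi_*+\rho}$ is bounded and
\begin{equation}\label{asymp}
 R(t,\psi_{\pi_*+\rho})=2/\nu-\beta t^{-2}+O(t^{-3})\quad\text{as }t\to\infty.
\end{equation}
\end{enumerate}
\end{lemma}

By \eqref{class} and Part \ref{k3} of Lemma \ref{lem.kernel}, $R(t,\psi_0)=2/\nu+o(t^{-2})$. Hence $g_\eps$ is continuous and
\begin{equation}\label{g.limit}
 g_\eps(t)/w(t)\to\beta-\eps\quad\text{as }t\to\infty.
\end{equation}

The assumption that $\psi_0$ is not generalized Bayes enters only through the next lemma.

\begin{lemma}\label{lem.coercive}
In the situation of Part \ref{m2} of Theorem \ref{thm.main}, there is $\eps_0\in(0,\beta)$ such that $J_0(\rho)\ge\eps_0\|\rho\|-C$ for all $\rho\in\mathcal M$.
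\end{lemma}

In the following three lemmas we remain in that situation and fix $\eps\in[0,\eps_0)$. The first shows that dominance is the first-order condition for a minimum of $J_\eps$.

\begin{lemma}\label{lem.kkt}
The functional $J_\eps$ attains its minimum on $\mathcal M$. Let $\rho$ be any minimizer, and put $\Delta(t)=R(t,\psi_{\pi_*+\rho})-R(t,\psi_*)$. Then $I(\rho)<\infty$, $\Delta\le g_\eps$ everywhere, and $\Delta=g_\eps$ $\rho$-almost everywhere.
\end{lemma}

The other two control the tail of a minimizer.

\begin{lemma}\label{lem.small}
Every minimizer satisfies $\rho([T,T+1])=o(T)$ as $T\to\infty$.
\end{lemma}

\begin{lemma}\label{lem.decay}
For every minimizer $\rho$, the function $\psi_{\pi_*+\rho}$ is bounded and $\Delta(t)=O(t^{-3})$ as $t\to\infty$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm.main}}
In Part \ref{m1}, the continuous function $\psi_\pi$ also satisfies \eqref{class}. By \eqref{psi.pi}, $2(\log f_1^\pi)'=1/\psi_\pi-\nu$ is then integrable at $+\infty$, so $f_1^\pi$ is bounded. Part \ref{k2} of Lemma \ref{lem.kernel} gives $\pi([0,T])=O(T)$, and Theorem \ref{thm.adm} applies.

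For Part \ref{m2}, let $\rho$ be a minimizer. The inequality $\Delta\le g_\eps$ of Lemma \ref{lem.kkt} is \eqref{dominance}. By \eqref{g.limit} and Lemma \ref{lem.decay}, $g_\eps-\Delta$ is strictly positive for all large $t$. By Part \ref{k4} of Lemma \ref{lem.kernel}, it is real analytic on $(-1,\infty)$. It therefore has only finitely many zeros in $[0,\infty)$, and by Lemma \ref{lem.kkt} these zeros carry $\rho$. The form \eqref{closed} and admissibility now follow from Part \ref{s3} of Lemma \ref{lem.star}.

It remains to prove uniqueness. Convexity of $I$ comes from
\begin{equation}\label{subadd}
 \frac{(x_1+x_2)^2}{d_1+d_2}\le\frac{x_1^2}{d_1}+\frac{x_2^2}{d_2}\qquad(d_1,d_2>0),
\end{equation}
where equality requires $x_1/d_1=x_2/d_2$. By \eqref{psi.pi},
\begin{equation}\label{gamma}
 \psi_{\pi_*+\rho}-\psi_*=-\frac{a^\rho}{f_2^*+f_2^\rho}\qquad\text{for every }\rho\in\mathcal M .
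\end{equation}
If $\rho$ and $\rho'$ are minimizers, so is their midpoint, and equality in \eqref{subadd} gives $\psi_{\pi_*+\rho}=\psi_{\pi_*+\rho'}$. By \eqref{psi.pi}, the ratio $(f_1^*+f_1^\rho)/(f_1^*+f_1^{\rho'})$ is constant. It tends to $1$ as $v\to\infty$, so $f_1^\rho=f_1^{\rho'}$. Comparing coefficients in the series \eqref{series} below, we find that $e^{-\lambda/2}\lambda^j$ has the same integral under $\rho$ and $\rho'$ for every $j$. Both supports are finite, so $\rho=\rho'$. \qed

\subsection{Consequences of Theorem \ref{thm.main}}
Suppose that $\psi_0$ is bounded and equals $1/\nu$ for all large $v$. If $\psi_0=\psi_\pi$ almost everywhere, analyticity forces $\psi_\pi\equiv1/\nu$. Then $f_1^\pi$ is a positive constant, contrary to Lemma \ref{lem.form}. So Part \ref{m2} applies. Stein's estimator corresponds to $\psi^{\ST}(v)=\min\{1/\nu,(1+e^v)/(\nu+p)\}$, and we obtain the following.

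\begin{corollary}\label{cor.stein}
For all $n,p\ge1$, there is an estimator of the form \eqref{closed} that is admissible and minimax and has strictly smaller risk than $\delta^{\ST}$ at every $(\theta,\sigma^2)$.
\end{corollary}

The choice $\eps=0$ needs no knowledge of $\eps_0$. It specifies a single admissible estimator whose risk is at most that of $\delta^{\ST}$, and strictly smaller except at finitely many values of $\lambda$. The same conclusions hold for every preliminary test estimator that pools $S$ and $\|X\|^2$ when the $F$ test accepts $\theta=0$ and uses $S/(n+2)$ otherwise.

The dominating estimator in Theorem \ref{thm.main} is again of the form $S\psi(V)$. The theorem therefore also characterizes admissibility.

\begin{corollary}\label{cor.char}
Under \eqref{class}, the following are equivalent: (a) $S\psi_0(V)$ is admissible; (b) it is admissible among estimators of the form $S\psi(V)$; (c) it is generalized Bayes for a prior of the form \eqref{prior}.
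\end{corollary}

Next we show that the constant in \eqref{asymp} is best possible, even among estimators that are not equivariant.

\begin{thm}\label{thm.sharp}
Let $\beta'>\beta$ and $T>0$. No estimator with bounded risk has risk at most $2/\nu-\beta't^{-2}$ at all $(\theta,\sigma^2)$ with $t\ge T$.
\end{thm}
\begin{proof}
Suppose that $\delta'$ is such an estimator. By \eqref{asymp}, the risk of $\delta_{\pi_*}$ minus that of $\delta'$ is at least $cw(t)-C1\{t\le T_1\}$ for some $T_1$. Since $\int k_i^2\,\rd y=2i$, Lemma \ref{lem.blyth} gives
\begin{equation*}
 2i\left\{c\int h_i^2w\,\rd\pi_*-C\pi_*([0,T_1])\right\}\le\frac Ci .
\end{equation*}
Letting $i\to\infty$ yields $\|\pi_*\|<\infty$, which contradicts Lemma \ref{lem.star}.
\end{proof}

\begin{remark}\label{rem.shrink}
By \eqref{risk} and \eqref{series}, $R(0,\psi)$ is a constant plus
\begin{equation*}
 \int\left\{\psi(v)-\frac{1+e^v}{\nu+p}\right\}^2f_2(v\gv0)\,\rd v .
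\end{equation*}
Among functions $\psi\le1/\nu$, this is minimized only by $\psi^{\ST}$. Hence an estimator $S\psi(V)$ that dominates $\delta^{\ST}$ must exceed $S/(n+2)$ with positive probability.
\end{remark}

\begin{remark}\label{rem.stable}
The constants in \eqref{closed} need not be known exactly. Admissibility holds for any values. For $\eps>0$, strict dominance also survives a small change in the masses and locations of the atoms. To see this, let $\psi$ and $\tilde\psi$ correspond to the exact and the perturbed constants. By \eqref{gamma}, $|\psi-\tilde\psi|\le C\min(1,e^{-v/4})$, and $\tilde\psi\to\psi$ pointwise as the perturbation vanishes. Also $e^{-|v-t|/4}/w(t)\le C(1+|v|)^2\min(1,e^{v/4})$. Part \ref{k3} of Lemma \ref{lem.kernel} and dominated convergence then give $\sup_t|R(t,\psi)-R(t,\tilde\psi)|/w(t)\to0$. In particular, all $c_l$ and $\lambda_l$ in Corollary \ref{cor.stein} may be taken rational.
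\end{remark}

\section{Concluding remarks}
\label{sec:cr}
Stein's estimator is dominated by an admissible estimator whose prior is the normal mixture \eqref{prior.star} plus finitely many spherical shells in $\theta/\sigma$. The weight $r\,\rd r$ in \eqref{prior.star} serves two purposes. It grows slowly enough for Theorem \ref{thm.adm}, and it produces the gain $\beta/t^2$ that leaves the risk constraint inactive for large $t$. With $\rd r$ in place of $r\,\rd r$ and no shells, one obtains the Brewster--Zidek estimator, so Theorem \ref{thm.adm} also recovers Proskin's result.

The constants in \eqref{closed} are characterized here as the solution of a convex problem, much as a least favorable prior is. We have not computed them, and the proof gives neither a bound on $N$ nor a value for $\eps_0$. All results are for the loss \eqref{loss}, which is the loss used by Stein.

\appendix

\section{Proofs of the lemmas on admissibility}
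\label{app.A}
Under $E_t$ we write $U=\|X\|^2$. Thus $U\sim\chi^2_{p+2J}$ given $J$, where $J$ is Poisson with mean $\lambda/2$.

\subsection{Proof of Lemma \ref{lem.form}}
The change of variables $S=Ue^{-v}$ for fixed $U$ gives
\begin{equation}\label{fq}
 f_k(v\gv t)=E_t[q_k(Ue^{-v})],\qquad q_k(s)=\frac{s^{n/2+k}e^{-s/2}}{2^{n/2}\Gamma(n/2)}.
\end{equation}
Conditioning on $J$, we obtain
\begin{equation}\label{series}
 f_k(v\gv t)=\sum_{j=0}^\infty\frac{e^{-\lambda/2}(\lambda/2)^j}{j!}\,
 \frac{2^k\Gamma((n+p)/2+j+k)}{\Gamma(n/2)\Gamma(p/2+j)}\,z^{p/2+j}(1-z)^{n/2+k}.
\end{equation}
For $k=1$ this is a constant multiple of $K_\lambda(v)$. It follows that $f_1^\pi$ is $z^{p/2}(1-z)^{n/2+1}$ times a power series in $z$ with nonnegative coefficients that converges on $[0,1)$. This gives analyticity and the limit at $-\infty$.

The $j$th term of $f_2$ is $(\nu+p+2j)(1-z)$ times the $j$th term of $f_1$. This gives the bound in \eqref{psi.pi}. Since $\rd z/\rd v=z(1-z)$, the same factor equals $\nu$ plus twice the logarithmic derivative of the $j$th term of $f_1$. Termwise differentiation yields $f_2^\pi=\nu f_1^\pi+2(f_1^\pi)'$.

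Finally, $\delta_\pi$ is the ratio of the posterior integrals of $\eta$ and $\eta^2$, where $\eta=1/\sigma^2$. After averaging over $\omega$, the likelihood is proportional to $\eta^2p_U(\eta se^v)p_S(\eta s)$, where $p_U$ and $p_S$ are the densities of $U$ and $S$ under $E_t$. The substitution $r=\eta s$ gives
\begin{equation*}
 \int_0^\infty\eta^{k+2}p_U(\eta se^v)p_S(\eta s)\,\frac{\rd\eta}{\eta}=s^{-k-2}e^{-v}f_k(v\gv t).
\end{equation*}
Hence $\delta_\pi=Sf_1^\pi(V)/f_2^\pi(V)$.

\subsection{Proof of Lemma \ref{lem.kernel}}
We have $E_tU=p+\lambda$. Also $E_t[U^{-1/4}\gv J]\le C(1+J)^{-1/4}$ and $E_t(1+J)^{-1}\le3/(1+\lambda)$. By Jensen's inequality,
\begin{equation}\label{moment}
 E_t[(Ue^{-t})^{1/4}]+E_t[(Ue^{-t})^{-1/4}]\le C .
\end{equation}
Since $q_k(s)\le C\min(s,1/s)^{1/4}$, the upper bound in Part \ref{k1} follows from \eqref{fq}. By \eqref{moment}, $Ue^{-t}$ lies in a fixed compact subset of $(0,\infty)$ with probability at least $1/2$. As $q_1$ is positive and continuous, the lower bound follows.

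Parts \ref{k2} and \ref{k3} follow from Part \ref{k1}, \eqref{risk} and the inequality $1+t\le(1+v_+)(1+|v-t|)$. For Part \ref{k4}, conditioning on $J$ gives $R(t,\psi)=e^{-\lambda/2}\sum_jr_j(\lambda/2)^j/j!$ with bounded $r_j$, and $\lambda=e^t-1$.

\subsection{Proof of Lemma \ref{lem.Q}}
The joint law of $\xi=\hat y-y$, $D=|\hat t-t|$ and $\zeta$ depends only on $t$. Under $E_t$,
\begin{equation*}
 \xi=\log\frac{S+U}{1+\lambda},\qquad D=|\xi-\log S|,\qquad|\zeta|\le C(1+S).
\end{equation*}
We have $E_te^{\xi}\le C$, and $E_te^{-\xi/4}\le C$ by \eqref{moment}. So every moment of $\xi$, $D$ and $\zeta$ is bounded in $t$. Write $S+U=\lambda+2\lambda^{1/2}Z+W$, where $Z\sim N(0,1)$ and $W\sim\chi^2_{n+p}$. This shows that $e^{t/2}(e^\xi-1)$ also has bounded moments of every order. Since $|\xi|\le2|e^\xi-1|(1+|\xi|)$, H\"older's inequality gives
\begin{equation}\label{xi}
 E_t[\xi^4(1+|\xi|)^4\zeta^2]\le Ce^{-2t}.
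\end{equation}

We have $H_i-\hat H_i=k_i(y)\{h_i(t)-h_i(\hat t)\}+h_i(\hat t)\{k_i(y)-k_i(\hat y)\}$. By Minkowski's inequality, $Q_i\le2k_i^2(y)A_i(t)+2B_i(t,y)$, where
\begin{equation*}
 A_i^2=E_t[\{h_i(t)-h_i(\hat t)\}^4\zeta^2],\qquad
 B_i^2=E_t[\{k_i(y)-k_i(y+\xi)\}^4\zeta^2].
\end{equation*}
Because $i+|y|\le(i+|y+\xi|)(1+|\xi|)$, we have $|k_i(y)-k_i(y+\xi)|\le i|\xi|(1+|\xi|)/(i+|y|)^2$. By \eqref{xi},
\begin{equation}\label{B.bound}
 \iint B_i\,\rd y\,\rd\pi\le C\int\frac{i^2\,\rd y}{(i+|y|)^4}\int e^{-t}\,\pi(\rd t)\le\frac Ci .
\end{equation}

Put $j=i^2$. Then
\begin{equation*}
 |h_i(t)-h_i(\hat t)|\le\frac{D}{j\{1+\min(t,\hat t)\}}\le\frac{D(1+D)}{j(1+t)},
\end{equation*}
so $A_i\le Cj^{-2}w$. If $1+t>2e^j$, then $h_i(t)=0$, and $h_i(\hat t)\ne0$ forces $D\ge(1+t)/2$. In that range $|h_i(t)-h_i(\hat t)|\le\{2D/(1+t)\}^2$, so $A_i\le Cw^2$. Summing over dyadic intervals and using $\pi([0,T])=O(T^2)$, we get
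\begin{equation*}
 \int A_i\,\rd\pi\le Cj^{-2}\cdot j+Ce^{-2j}\le C/i^2 .
\end{equation*}
Together with $\int k_i^2\,\rd y=2i$ and \eqref{B.bound}, this proves the lemma.

\subsection{Proof of Lemma \ref{lem.blyth}}
Let $G=(\delta'-\delta_\pi)/\sigma^2$. Both risks are bounded, so $EG^2\le C$ and $E\zeta^2\le C$. The risk difference in the lemma is $2E[G\zeta]-EG^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 E[(H_i-\hat H_i)^2|G\zeta|]\le CQ_i,\qquad E[(H_i-\hat H_i)^2\zeta^2]\le CQ_i .
\end{equation}
In particular $E[\hat H_i^2|G\zeta|]\le C(H_i^2+Q_i)$, which is $\Pi$-integrable. The factor $\hat H_i^2(\delta'-\delta_\pi)$ depends only on the data, and the posterior integral of $\zeta/\sigma^2$ is zero by the definition of $\delta_\pi$. Fubini's theorem therefore gives $\int E[\hat H_i^2G\zeta]\,\rd\Pi=0$.

Let $P_i=\int H_i^2EG^2\,\rd\Pi$, which is finite. Using
$|H_i^2-\hat H_i^2|\le2H_i|H_i-\hat H_i|+(H_i-\hat H_i)^2$,
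\eqref{CS} and Lemma \ref{lem.Q}, we obtain
\begin{equation*}
 2\int H_i^2E[G\zeta]\,\rd\Pi=2\int E[(H_i^2-\hat H_i^2)G\zeta]\,\rd\Pi
 \le C\left(\frac{P_i}{i}\right)^{1/2}+\frac Ci\le\frac{P_i}{2}+\frac Ci .
\end{equation*}
Subtracting $P_i/2$ from both sides gives the lemma.

\section{Proofs of the lemmas on dominance}
\label{app.B}
Let $\psi$ be bounded with a bounded continuous derivative. Substitute $f_2=\nu f_1+2f_1'$ in \eqref{risk}, integrate by parts, and use $\int f_1(v\gv t)\,\rd v=n$. The result is
\begin{equation}\label{sure}
 R(t,\psi)-\frac2\nu=\int\{\nu(\psi-1/\nu)^2-4\psi\psi'\}f_1(v\gv t)\,\rd v .
\end{equation}

\subsection{Proof of Lemma \ref{lem.star}}
Given $r$ in \eqref{prior.star}, $X/\sigma\sim N_p(0,e^rI_p)$. Hence
\begin{equation}\label{conv}
 f_1^*(v)=\int_0^\infty rf_1(v-r\gv0)\,\rd r=\int_{-\infty}^v(v-y)f_1(y\gv0)\,\rd y .
\end{equation}
Thus $f_1^*$ is positive and increasing, so $f_2^*\ge\nu f_1^*$. As $v\to\infty$,
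\begin{equation*}
 f_1^*=nv+O(1),\qquad(f_1^*)'=n+O(e^{-v/4}),\qquad(f_1^*)''=O(e^{-v/4}).
\end{equation*}
With Part \ref{k2} of Lemma \ref{lem.kernel}, this proves Part \ref{s1}.

Let $\ell=(\log f_1^*)'>0$. Since $f_1(v\gv0)\propto z^{p/2}(1-z)^{n/2+1}$, its first two derivatives are bounded in absolute value by $Cf_1(v\gv0)$. By \eqref{conv}, $\ell$ and $\ell'$ are therefore bounded. As $v\to\infty$, $\ell=v^{-1}+O(v^{-2})$ and $\ell'=-v^{-2}+O(v^{-3})$. Since $\psi_*=1/(\nu+2\ell)$, we get
\begin{equation*}
 \psi_*=\frac1\nu-\frac{2}{\nu^2v}+O(v^{-2}),\qquad\psi_*'=\frac{2}{\nu^2v^2}+O(v^{-3}),
\end{equation*}
and Part \ref{s2} follows.

For $\psi=\psi_*$, the expression in braces in \eqref{sure} is bounded and equals $-4\nu^{-3}v^{-2}+O(v^{-3})$. Part \ref{k1} of Lemma \ref{lem.kernel} then gives \eqref{asymp} for $\rho=0$.

Now let $\rho$ have mass $c_l$ at $\log(1+\lambda_l)$, $l=1,\dots,N$. Lemma \ref{lem.form} and \eqref{conv} give \eqref{closed}. By \eqref{gamma}, $\psi_{\pi_*+\rho}-\psi_*=O(e^{-v/4})$ for $v\ge1$. By \eqref{psi.pi}, $\psi_{\pi_*+\rho}$ is also bounded for $v\le1$. So \eqref{asymp} follows from Part \ref{k3} of Lemma \ref{lem.kernel}, and admissibility follows from Theorem \ref{thm.adm}.

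\subsection{Proof of Lemma \ref{lem.coercive}}
We first record a compactness property. Let $\rho_i\in\mathcal M$ have bounded norms. Along a subsequence, the measures $w\rho_i$ converge weakly on the compact space $[0,\infty]$. Write the limit as $w\rho$ plus a mass $\kappa\ge0$ at $\infty$. By \eqref{g.limit} and Part \ref{k1} of Lemma \ref{lem.kernel},
\begin{equation}\label{compact}
 \|\rho_i\|\to\|\rho\|+\kappa,\qquad f_k^{\rho_i}(v)\to f_k^\rho(v),\qquad
 \int g_\eps\,\rd\rho_i\to\int g_\eps\,\rd\rho+(\beta-\eps)\kappa .
\end{equation}

Suppose that the lemma is false. Then there are $\tau_i\in\mathcal M$ with $J_0(\tau_i)<\|\tau_i\|/i-i$. Since $J_0(\tau_i)\ge-C\|\tau_i\|$, we have $\|\tau_i\|\to\infty$. The normalized measures $\rho_i=\tau_i/\|\tau_i\|$ satisfy
\begin{equation*}
 \int\frac{(a^{\rho_i})^2}{f_2^*/\|\tau_i\|+f_2^{\rho_i}}\,\rd v+\int g_0\,\rd\rho_i\le\frac1i .
\end{equation*}
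Apply \eqref{compact}. If $\rho=0$, then $\kappa=1$ and $\int g_0\,\rd\rho_i\to\beta>0$, which is impossible. So $\rho\ne0$, and Fatou's lemma gives
\begin{equation}\label{limit.ineq}
 \int(\psi_*-\psi_\rho)^2f_2^\rho\,\rd v+\int g_0\,\rd\rho\le0 .
\end{equation}

We show that \eqref{limit.ineq} forces $\psi_0=\psi_\rho$. A truncation is needed to justify the change in the order of integration. Take a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $T\ge1$, put
\begin{equation*}
 \psi^{T}(v)=\psi_*(v)+\phi(v/T)\{\psi_0(v)-\psi_*(v)\}.
\end{equation*}
The difference $\psi^T-\psi_*$ is bounded and vanishes for $v\ge2T$. Hence Fubini's theorem applies to \eqref{risk} and gives
\begin{equation}\label{trunc}
 \int(\psi^T-\psi_\rho)^2f_2^\rho\,\rd v
 =\int(\psi_*-\psi_\rho)^2f_2^\rho\,\rd v+\int\{R(t,\psi^T)-R(t,\psi_*)\}\,\rho(\rd t).
\end{equation}
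Write
\begin{equation*}
 \psi^T=\tilde\psi^T+\phi(v/T)(\psi_0-1/\nu),\qquad
 \tilde\psi^T=1/\nu+\{1-\phi(v/T)\}(\psi_*-1/\nu).
\end{equation*}
By Part \ref{s2} of Lemma \ref{lem.star}, $|\tilde\psi^T-1/\nu|\le C(1+v_+)^{-1}$ and $|(\tilde\psi^T)'|\le C(1+v_+)^{-2}$, uniformly in $T$. So \eqref{sure} gives $|R(t,\tilde\psi^T)-2/\nu|\le Cw(t)$. By \eqref{class} and Part \ref{k3} of Lemma \ref{lem.kernel}, the same bound holds for $\psi^T$.

The last integrand in \eqref{trunc} is thus dominated by $Cw$, and it tends to $g_0$ as $T\to\infty$. Use dominated convergence on the right of \eqref{trunc} and Fatou's lemma on the left. With \eqref{limit.ineq}, this gives $\int(\psi_0-\psi_\rho)^2f_2^\rho\,\rd v=0$. Hence $\psi_0=\psi_\rho$ almost everywhere, contrary to assumption.

\subsection{Proof of Lemma \ref{lem.kkt}}
We have $J_\eps(0)=0$ and $J_\eps(\rho)\ge(\eps_0-\eps)\|\rho\|-C$. So a minimizing sequence has bounded norms. By \eqref{compact}, Fatou's lemma and $\beta>\eps$, a subsequential limit $\rho$ is a minimizer. Any minimizer has $J_\eps(\rho)\le0$, and hence $I(\rho)<\infty$.

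From now on, write $\pi=\pi_*+\rho$ and $\gamma=\psi_\pi-\psi_*=-a^\rho/f_2^\pi$. By \eqref{risk},
\begin{equation}\label{Delta}
 \Delta(t)=\int\{2\gamma(v)a(v\gv t)+\gamma^2(v)f_2(v\gv t)\}\,\rd v .
\end{equation}
The integrand is at least $-a^2/f_2$. Since $f_1^2\le f_0f_2$, we have $\int a^2/f_2\,\rd v\le C$ for all $t$.

Let $\tau$ be a finite measure on $[0,\infty)$. The Cauchy--Schwarz inequality gives $\int(a^\tau)^2/f_2^\tau\,\rd v<\infty$, and Tonelli's theorem gives
\begin{equation*}
 \int\Delta\,\rd\tau=\int(2\gamma a^\tau+\gamma^2f_2^\tau)\,\rd v\in(-\infty,\infty].
\end{equation*}
The integrand of $I(\rho+s\tau)$ is
\begin{equation*}
 \Phi_v(s)=\frac{(a^\rho+sa^\tau)^2}{f_2^\pi+sf_2^\tau}.
\end{equation*}
It is convex in $s$, and $\Phi_v'(0)=-2\gamma a^\tau-\gamma^2f_2^\tau$. By \eqref{subadd}, $\Phi_v(1/2)\le4\Phi_v(0)+(a^\tau)^2/f_2^\tau$, which is integrable. If $\tau\le\rho$, the same bound holds for $\Phi_v(-1/2)$, because its denominator is at least $f_2^\pi/2\ge f_2^\tau/2$. Monotone convergence of the difference quotients therefore yields
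\begin{equation*}
 0\le\lim_{s\downarrow0}\frac{J_\eps(\rho\pm s\tau)-J_\eps(\rho)}{s}=\pm\int(g_\eps-\Delta)\,\rd\tau,
\end{equation*}
where the minus sign is allowed when $\tau\le\rho$. Taking point masses with the plus sign gives $\Delta\le g_\eps$. Taking restrictions of $\rho$ to bounded intervals with the minus sign then gives equality $\rho$-almost everywhere.

\subsection{Proof of Lemma \ref{lem.small}}
Let $u=f_1^\rho/f_1^*$. By \eqref{psi.pi},
\begin{equation*}
 -\{\log(1+u)\}'=\frac{1}{2\psi_*}-\frac{1}{2\psi_\pi}=\frac{\gamma}{2\psi_*\psi_\pi}\le\frac{C|\gamma|}{\psi_\pi^{1/2}}.
\end{equation*}
The inequality is trivial where $\gamma\le0$. Where $\gamma>0$, it follows from $\psi_\pi>\psi_*\ge c$. On the other hand,
\begin{equation*}
 \infty>I(\rho)=\int\frac{\gamma^2f_1^\pi}{\psi_\pi}\,\rd v\ge c\int_1^\infty\frac{v\gamma^2}{\psi_\pi}\,\rd v .
\end{equation*}
By the Cauchy--Schwarz inequality, for $1\le T\le T'\le2T$,
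\begin{equation}\label{osc}
 \log\{1+u(T)\}\le\log\{1+u(T')\}+C\left(\int_T^\infty\frac{v\gamma^2}{\psi_\pi}\,\rd v\right)^{1/2}.
\end{equation}
Choose $T'$ to minimize $u$ on $[T,2T]$. Then
\begin{equation*}
 u(T')\le\frac1T\int_T^{2T}u\,\rd v\le C\int_T^{2T}v^{-2}f_1^\rho\,\rd v,
\end{equation*}
which tends to $0$ by Part \ref{k2} of Lemma \ref{lem.kernel}. So \eqref{osc} gives $u(T)\to0$, and $\rho([T,T+1])\le Cu(T)f_1^*(T)=o(T)$.

\subsection{Proof of Lemma \ref{lem.decay}}
Let $m(v)=\int e^{-|v-t|/8}\rho(\rd t)$. By Lemma \ref{lem.small}, $m(v)=o(v)$ as $v\to\infty$. By \eqref{gamma},
\begin{equation}\label{gamma.m}
 |\gamma(v)|\le Cm(v)/v\qquad\text{for }v\ge1 .
\end{equation}
Together with \eqref{psi.pi}, this shows that $\gamma$ and $\psi_\pi$ are bounded. Hence $b(v\gv t)=2a(v\gv t)+\gamma(v)f_2(v\gv t)$ satisfies
\begin{equation*}
 |b(v\gv t)|\le Ce^{-|v-t|/4},\qquad b^\rho=-\gamma(2f_2^*+f_2^\rho).
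\end{equation*}

Let $T\ge4$. Let $h$ be the continuous function that equals $1$ on $[T,2T]$, vanishes outside $[T/2,4T]$, and is linear on the two remaining intervals. By Lemma \ref{lem.kkt} and \eqref{Delta},
\begin{equation}\label{energy}
\begin{split}
 \int h^2g_\eps\,\rd\rho&=\iint h^2(t)\gamma(v)b(v\gv t)\,\rho(\rd t)\,\rd v\\
 &=-\int h^2\gamma^2(2f_2^*+f_2^\rho)\,\rd v+\int F(v)\,\rd v,
\end{split}
\end{equation}
where
\begin{equation*}
 F(v)=\gamma(v)\int\{h^2(t)-h^2(v)\}\,b(v\gv t)\,\rho(\rd t).
\end{equation*}
All these integrals converge absolutely, because $h$ has compact support.

If $v\notin[T/4,8T]$, then $h(v)=0$, and $h(t)\ne0$ forces $|v-t|\ge T/4$. Since $\rho([0,4T])\le CT^2$, these values of $v$ contribute at most $CT^2e^{-T/16}$ to $\int|F|\,\rd v$.

For $v\in[T/4,8T]$, we use
\begin{equation*}
 |h^2(t)-h^2(v)|\le4h(v)\frac{|t-v|}{T}+4\frac{|t-v|^2}{T^2}.
\end{equation*}
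With $f_2^*\ge cT$ and \eqref{gamma.m}, this gives
\begin{equation*}
 |F|\le C|\gamma|m\left(\frac hT+\frac1{T^2}\right)\le h^2\gamma^2f_2^*+\frac{Cm^2}{T^3}.
\end{equation*}
The first term on the right is absorbed by the negative term in \eqref{energy}. By \eqref{g.limit}, $g_\eps\ge cT^{-2}$ on the support of $h$ for large $T$. Therefore
\begin{equation*}
 \rho([T,2T])\le\frac CT\int_{T/4}^{8T}m^2\,\rd v+CT^4e^{-T/16}.
\end{equation*}
On $[T/4,8T]$ we have $m=o(T)$ uniformly. Also, since $\|\rho\|<\infty$,
\begin{equation*}
 \int_{T/4}^{8T}m\,\rd v\le16\rho([T/8,16T])+Ce^{-T/100}.
\end{equation*}
Thus, as $T\to\infty$,
\begin{equation}\label{recursion}
 \rho([T,2T])\le o(1)\,\rho([T/8,16T])+Ce^{-T/100}.
\end{equation}

Put $d_l=\sup_{j\ge l}4^{-j}\rho([2^j,2^{j+1}])$, which is finite because $\|\rho\|<\infty$. By \eqref{recursion}, $d_l\le o(1)\,d_{l-3}+C\exp(-2^l/100)$. For any fixed $\alpha>0$ and all large $l$, it follows that
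\begin{equation*}
 2^{\alpha l}d_l\le\tfrac12\,2^{\alpha(l-3)}d_{l-3}+1 .
\end{equation*}
So $2^{\alpha l}d_l$ is bounded for every $\alpha$, and $\rho([T,\infty))$ decays faster than any power of $T$. In particular $\rho$ is finite, and
\begin{equation*}
 m(v)\le\rho([v/2,\infty))+Ce^{-v/16}=O(v^{-2}).
\end{equation*}
By \eqref{gamma.m}, $\gamma=O(v^{-3})$. Part \ref{k3} of Lemma \ref{lem.kernel} now gives $\Delta(t)=O(t^{-3})$.

\end{document}
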